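\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\title{The probability of a non-zero overlap index\\
on a discretized 2d non-commutative torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the U(1) gauge theory on a discretized 2d non-commutative torus,
classical solutions and Monte Carlo simulations have indicated that the
index $\nu$ of the overlap Dirac operator vanishes in the continuum limit.
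We prove this for the full quantum theory with the Wilson action, and we
determine the rate. When the lattice size $N$ and the coupling $\beta$ go to
infinity with any fixed ratio, the probability of $\nu\neq0$ is
$\exp\{-4\pi^2\beta+O(\log^3N)\}$, and the probability that $\nu$ is not a
multiple of $N$ is at most $e^{-cN^2}$. For each integer $k$ we obtain the
exact exponential rate of the probability of $\nu=kN$. It is the classical
action plus an explicit quantum correction of the same order, which is
strictly positive unless $k=0$ or $k=-1$. In particular $\nu=N$ is
exponentially less probable than $\nu=-N$, although the corresponding
solutions of constant field strength have equal actions. The proof rests on
a product formula which sums all instantons of Yang-Mills theory on a torus
with 't~Hooft flux.
\end{abstract}

\section{Introduction}

Gauge theories on non-commutative (NC) spaces arise in matrix models and in
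string theory \cite{CDS,SW}. Their short- and long-distance behaviors are
tied together by quantum effects \cite{MRS}, so that conclusions drawn from
the classical action have to be examined nonperturbatively. On a NC torus
the twisted Eguchi-Kawai model \cite{GAO} provides a lattice regularization
for this purpose \cite{AMNS}. In the 2d U(1) theory the continuum limit is
taken by sending the matrix size $N$ and the coupling $\beta$ to infinity
with $b=\beta/N$ fixed \cite{BHN}.

Topological sectors of a lattice theory can be labeled by the index $\nu$ of
the overlap Dirac operator \cite{Neu,HLN}, which was carried over to the NC
torus in ref.~\cite{NV}. Aoki, Nishimura and Susaki \cite{ANS1} evaluated
this index numerically for the classical solutions \cite{GS} of the 2d model
and for a family interpolating between them. They found that a small action
goes with an index divisible by $N$, and they proposed that the probability
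of $\nu\neq0$ tends to zero in the continuum limit. They later supported the
proposal by Monte Carlo simulations, with periodic \cite{ANS2} and with
twisted \cite{ANS3} boundary conditions. To our knowledge it has not been
proved, and the rate of the suppression has not been determined.

The question cannot be settled at the classical level. The solution of
constant field strength with $\nu=kN$ has the action $4\pi^2\beta k^2$ at
large $N$, which is of order $N$. The physical area of the torus is also of
order $N$. Any difference between the free energy densities of two sectors
therefore competes with the classical action, and might overcome it when $b$
is small. We shall see that such a difference exists, so its sign matters.

In this paper we compute the probabilities of the sectors. For odd $q\ge1$
and real $s$, let
\begin{align}
g_q(s)&=\frac{4}{3\pi}\int_{-\infty}^{\infty}\frac{dx}{\cosh^2x}\,
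\im\Bigl(s+x+\frac{i\pi q}{2}\Bigr)^{3/2}\ , \label{gq}\\
f_q(b)&=\pi^2q^2b+\frac1{48b}
+\min_{s\in\R}\bigl\{s-\pi\sqrt b\,g_q(s)\bigr\}\ . \label{fq}
\end{align}

\medskip\noindent{\bf Main result.} {\it Let $N\to\infty$ through odd
integers, with $b=\beta/N$ in a compact subset of $(0,\infty)$. There is a
constant $c>0$ such that, for large $N$ and each fixed integer $k$,
\begin{align}
P(\nu\notin N\Z)&\le e^{-cN^2}\ , \label{R1}\\
P(\nu=kN)&=\exp\Bigl\{-4\pi^2\beta k^2-N\bigl(f_1(b)-f_{|2k+1|}(b)\bigr)
+O(\sqrt N\log^4N)\Bigr\}\ . \label{R2}
\end{align}
For every $b>0$ one has $f_1(b)>f_3(b)>f_5(b)>\cdots>0$. Moreover,}
\begin{equation}
P(\nu\ne0)=\exp\bigl\{-4\pi^2\beta+O(\log^3N)\bigr\}\ ,\qquad
P(\nu=-N\,|\,\nu\neq0)\ge1-e^{-cN}\ . \label{R3}
\end{equation}

Two lines of earlier work enter the proof. The first concerns almost
commuting unitary matrices. Their topological invariant is a winding number
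\cite{EL}, and Kubota \cite{Kub} expressed it through the hermitian
Wilson-Dirac operator. The index formula that we need is thus known in
substance, and we derive it only to fix the sign and an explicit range of
validity. The second concerns the continuum theory in a sector chosen in
advance. Its instanton expansion is given in refs.~\cite{GSV,PS}, and the
double scaling limit is studied in refs.~\cite{GSV,GSS}, where the dominant
instantons form a gas of fluxons. The polylogarithm in our formulae is the
contribution of that gas. What we add is a closed form for the sum of all
the other instantons, a controlled large $N$ limit for each sector, the
ordering of the resulting free energies, and a proof that they govern the
matrix model with the Wilson action.

Section \ref{sec:gen} fixes the notation, and section \ref{sec:index}
expresses the index through the plaquette. In section \ref{sec:YM} we
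evaluate the partition function with 't~Hooft flux for the heat kernel
action. In section \ref{sec:prob} we pass to the Wilson action and complete
the proof. Section \ref{sec:comm} compares the outcome with the commutative
theory, and section \ref{sec:sum} summarizes it and lists what remains open.

\section{Generalities}
\label{sec:gen}

\subsection{the matrix model}

We use the model of ref.~\cite{ANS1}. Let $N$ be odd, $M=(N+1)/2$ and
$\omega=e^{2\pi i/N}$. For $V_1,V_2\in{\rm U}(N)$ the plaquette and the
action are
\begin{equation}
W=\omega^{-M}V_1V_2V_1^\dag V_2^\dag\in{\rm SU}(N)\ ,\qquad
S(W)=2N\beta\,(N-\re\tr W)=N\beta\,\|W-1\|_2^2\ .
\end{equation}
Here $\|A\|_2^2=\tr A^\dag A$, while $\|A\|$ will denote the operator norm.
Let $\lambda$ be the distribution of $W$ when $V_1$ and $V_2$ are
independent and Haar distributed. In the quantum theory $W$ has the
distribution
\begin{equation}
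dP=\cN^{-1}e^{-S}d\lambda\ ,\qquad \cN=\int e^{-S}d\lambda\ .
\end{equation}
The normalized Haar measure on SU($N$), which differs from $\lambda$, is
written $dW$.

We write $W=e^{i\Theta}$ with the spectrum of $\Theta$ in $(-\pi,\pi]$.
Since $\det W=1$,
\begin{equation}
k(W)=\frac1{2\pi}\tr\Theta
\end{equation}
is an integer, and $|k|<N/2$. Thus $W=\omega^ke^{iX}$, where
$X(W)=\Theta-2\pi k/N$ belongs to the space $\hh$ of traceless hermitian
matrices. We give $\hh$ the Euclidean norm $\|\cdot\|_2$.

Throughout, $N$ is sufficiently large and
\begin{equation}
t=\frac1{2N\beta}=\frac1{2bN^2}\ .
\end{equation}
The positive constants $c$, $C$ and those implicit in $O(\cdot)$ may change
from line to line. They depend only on the compact set containing $b$, and
on $k$ or $q$ when these are said to be fixed.

\subsection{the overlap Dirac operator and its index}

A fermion is a spinor $\Psi$ of $N\times N$ matrices. The covariant shifts
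are $T_\mu\Psi=V_\mu\Psi\Gamma_\mu^\dag$, where the fixed unitary matrices
$\Gamma_\mu$ obey $\Gamma_1\Gamma_2=\omega^M\Gamma_2\Gamma_1$. Hence
\begin{equation}
T_1T_2T_1^\dag T_2^\dag\,\Psi=W\Psi\ . \label{TW}
\end{equation}
Let $T_\mu=c_\mu+is_\mu$ with $c_\mu$, $s_\mu$ hermitian. In lattice units
the Wilson-Dirac operator is
$D_{\rm W}=\sum_\mu(i\gamma_\mu s_\mu+1-c_\mu)$. We take
$\gamma_1=\sigma_2$, $\gamma_2=\sigma_1$ and
$\gamma_5=\sigma_3$.\footnote{With this choice $\nu$ has the same sign as
the topological charge $Q$, as in the results of ref.~\cite{ANS1}. The
opposite sign of $\gamma_5$ replaces $\nu$ by $-\nu$ everywhere.}
The index of the overlap operator is \cite{Neu,HLN}
\begin{equation}
\nu=\frac12\Tr\frac{H}{\sqrt{H^2}}\ ,\qquad
H=\gamma_5(1-D_{\rm W})=\vec\sigma\cdot\vec d\ ,\qquad
\vec d=(-s_1,\ s_2,\ c_1+c_2-1)\ . \label{H}
\end{equation}
Since $\det H$ is a real analytic function of the $V_\mu$ which is non-zero
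at $V_\mu=\Gamma_\mu$, the index is defined almost everywhere.

\subsection{the heat kernel}

Let $K_\tau=\sum_Rd_R\,\chi_R\,e^{-\tau C_2(R)/2}$ be the heat kernel on
SU($N$). It solves $\partial_\tau K=\frac12\Delta K$ for the metric given by
$\|\cdot\|_2$. The partition function of SU($n$) Yang-Mills theory on a
torus with 't~Hooft flux $m$ is
\begin{equation}
Z_{n,m}(\tau)=\sum_Re^{2\pi im|R|/n}\,e^{-\tau C_2(R)/2}=Z_{n,n-m}(\tau)\ ,
\end{equation}
where $|R|$ is the number of boxes of the SU($n$) representation $R$. The
Haar average of $\chi_R(V_1V_2V_1^\dag V_2^\dag)$ is $1/d_R$, so that
\begin{equation}
\int K_\tau(\omega^{-k}W)\,d\lambda=Z_{N,M+k}(\tau)\ . \label{frob}
\end{equation}
In terms of the Dynkin labels $n_i$ one has $C_2(R)\ge\sum_in_i\,i(N-i)$.
Summing the geometric series gives
$Z_{N,0}(\tau)\le\prod_{i=1}^{N-1}\{1+2/(\tau i(N-i))\}$, and therefore
\begin{equation}
Z_{N,m}(t)\le Z_{N,0}(t)\le e^{CN}\ ,\qquad
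Z_{N,0}(N^{-9})\le e^{CN\log N}\ . \label{crude}
\end{equation}

We also need a standard pointwise formula. Let $x_i$ be the eigenvalues of
$X\in\hh$, and let $\Omega$ be the convex set
$\{\max x_i-\min x_i<2\pi\}$. The map $X\mapsto e^{iX}$ takes $\Omega$
one-to-one onto a subset of full measure in SU($N$), with
\begin{equation}
dW=\frac{J(X)^2\,dX}{{\rm vol\,SU}(N)}\ ,\qquad
J(X)=\prod_{i<j}\frac{\sin\{(x_i-x_j)/2\}}{(x_i-x_j)/2}\in(0,1]\ .
\end{equation}
On class functions $\Delta=J^{-1}(\Delta_\hh+2E_N)J$, where $\Delta_\hh$ is
the flat Laplacian and $E_n=n(n^2-1)/24$ \cite{Hel}. Hence
$e^{-\tau E_N}JK_\tau$ solves the flat heat equation in $\Omega$, vanishes
on $\partial\Omega$, and starts from a delta function. This gives
\begin{equation}
K_\tau(e^{iX})=\frac{e^{\tau E_N}}{\cA_\tau\,J(X)}\,e^{-\tr X^2/2\tau}\,
p_\tau(X)\ ,\qquad
\cA_\tau=\frac{(2\pi\tau)^{(N^2-1)/2}}{{\rm vol\,SU}(N)}\ , \label{HK}
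\end{equation}
where $p_\tau(X)\le1$ is the probability that the Brownian bridge in $\hh$
from $0$ to $X$ of duration $\tau$ stays in $\Omega$. We abbreviate
$\cA=\cA_t$, and note that $tE_N=N/(48b)+O(1/N)$.

For $\tau=t$ the bridge is $Y_u+(u/t)(X-Y_t)$, with $Y$ a Brownian motion.
If $\|X\|\le1$, it stays in $\Omega$ unless $\sup_{u\le t}\|Y_u\|>1$. By
Doob's inequality this has probability at most
$\langle\|Y_t\|\rangle=O(\sqrt{Nt})$, which tends to zero. Thus
\begin{equation}
\tfrac12\le p_t(X)\le1\qquad\mbox{for }\|X\|\le1\ . \label{pt}
\end{equation}

\section{The index theorem for admissible configurations}
\label{sec:index}

Let $T_1,T_2$ for the moment be arbitrary $n\times n$ unitary matrices. We
call them admissible if $T_1T_2T_1^\dag T_2^\dag=e^{iF}$ with $F$ hermitian
and $\|F\|\le\pi/16$. We show that $H$ is then invertible and
\begin{equation}
\nu=\frac1{2\pi}\tr F\ . \label{indexF}
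\end{equation}

The invertibility follows from the usual estimate \cite{HJL,Nag}. Put
$\epsilon=\|[T_1,T_2]\|\le\pi/16$. We have $H^2=A_0+A_1$ with
\begin{equation}
A_0=1+\{1-c_1,1-c_2\}\ ,\qquad
A_1=\frac i2\sum_{abc}\epsilon_{abc}\,[d_a,d_b]\,\sigma_c\ .
\end{equation}
Each of the three commutators has norm at most $\epsilon$, so
$\|A_1\|\le3\epsilon$. The identity
\begin{equation}
(1-c_1)(1-c_2)=\tfrac12(1-T_1)^\dag(1-c_2)(1-T_1)
+\tfrac12(1-T_1)^\dag[T_1,c_2]
\end{equation}
gives $A_0\ge1-2\epsilon$. Hence $H^2\ge1-5\epsilon>0$.

Next we use the fact that the commutator map
${\rm SU}(n)^2\to{\rm SU}(n)$ is onto \cite{Goto} and has connected fibers
\cite[Theorem 7.2]{AMM}. Multiplying by phases, the same holds with the
domain ${\rm U}(n)^2$. Since the domain is compact, the preimage of a closed
connected set is connected. The admissible $F$ with $\tr F=2\pi j$ form a
convex set. The index is therefore a function $\nu(n,j)$ of $n$ and $j$
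alone.

This function is additive under direct sums, and $\nu(1,0)=0$.
Admissibility implies $n\ge32|j|$, so we may evaluate it on $|j|$ copies of
the $32\times32$ clock and shift matrices together with $1\times1$ blocks.
This gives $\nu(n,j)=|j|\,\nu(32,{\rm sgn}\,j)$. In particular
$\nu(n,\pm1)$ does not depend on $n$, and it suffices to compute it as
$n\to\infty$.

Take clock and shift matrices with $T_1T_2=e^{i\theta}T_2T_1$ and
$\theta=\pm2\pi/n$. Let $\vec d(p)$ be obtained from $\vec d$ by
$T_\mu\to e^{ip_\mu}$. Up to $O(\theta^2)$ in norm, $A_1$ is the polynomial
in $T_\mu^{\pm1}$ corresponding to
$\theta\,\vec\sigma\cdot(\partial_1\vec d\times\partial_2\vec d\,)$. Thus
$[A_0,A_1]=O(\theta^2)$, and the resolvent expansion gives
\[
(H^2)^{-1/2}=A_0^{-1/2}-\tfrac12A_1A_0^{-3/2}+O(\theta^2)\ .
\]
The first term drops out of (\ref{H}) by the spinor trace, and the remainder
contributes $O(n\theta^2)\to0$. The normalized trace of a fixed polynomial
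in $T_\mu^{\pm1}$ tends to its average over $p$. Approximating $A_0^{-3/2}$
uniformly by polynomials in $A_0$, we find
\begin{equation}
\nu(n,\pm1)=\mp\frac1{4\pi}\int d^2p\;
\frac{\vec d\cdot(\partial_1\vec d\times\partial_2\vec d\,)}{|\vec d\,|^3}
=\pm1\ .
\end{equation}
Indeed the integral is $4\pi$ times the degree of $\vec d/|\vec d\,|$. The
only preimage of $(0,0,1)$ is $p=0$, where the Jacobian is $-1$. This proves
(\ref{indexF}).

On the NC torus, (\ref{TW}) shows that $F$ consists of $N$ copies of
$\Theta$. Therefore
\begin{equation}
\nu=N\,k(W)\qquad\mbox{whenever }\|\Theta\|\le\pi/16\ . \label{indexW}
\end{equation}
The condition holds if $S/\beta\le N/27$, because
$27^{-1/2}<2\sin(\pi/32)$. So every configuration with $\nu\notin N\Z$ has
$S/\beta>N/27$. Below this threshold the topological charge
$Q=\frac N{2\pi}\tr\sin\Theta$ of ref.~\cite{ANS1} satisfies
\begin{equation}
|Q-\nu|\le\frac N{12\pi}\|\Theta\|_2^3\le\frac{(S/\beta)^{3/2}}{36\sqrt N}\ .
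\end{equation}
Thus $Q-\nu\to0$ whenever $S/\beta=o(N^{1/3})$. The example in section 5 of
that paper shows that the power $1/3$ cannot be raised.

\section{The partition function with 't~Hooft flux}
\label{sec:YM}

Equations (\ref{frob}) and (\ref{indexW}) associate the sector $\nu=kN$ with
the flux $M+k=(N+q)/2$, where $q=2k+1$. In this section we evaluate
$Z_{N,(N+q)/2}(t)$ for fixed $q$. It is even in $q$, so we take $q=2r+1$
with $r\ge0$. We put
\begin{equation}
\alpha=\pi\sqrt b\ ,\qquad \kappa=\frac{\pi}{\sqrt{2t}}=\alpha N\ .
\end{equation}

\subsection{a product formula}

We start from the free fermion representation \cite{MP}, which collects all
ranks $n$ in the function
\begin{equation}
\Xi=\prod_{l\in\Z}\bigl(1+z\,e^{-t(l+\phi)^2/2}\bigr)\ . \label{Xi}
\end{equation}
It is entire in $z$ and $\phi$, and has period one in $\phi$. A set of $n$
distinct integers $l_i$, modulo a common shift, labels a representation $R$
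of SU($n$). Their mean $\bar l$ equals $|R|/n+(n-1)/2$ modulo integers, and
$\sum_i(l_i+\phi)^2=C_2(R)+2E_n+n(\bar l+\phi)^2$. We apply Poisson's
formula to the common shift, and change variables by
\[
z=e^{-s-\kappa^2}/y\ ,\qquad e^{2\pi i\phi}=y^2e^{4\kappa^2}\ .
\]
Writing $p=2m-n$, we obtain
\begin{equation}
\Xi(s,y)=1+\sum_{n\ge1}\sum_{m\in\Z}(-1)^{m(n-1)}\frac{2\kappa}{\sqrt{\pi n}}\,
e^{-\kappa^2p^2/n-tE_n}\,Z_{n,m}(t)\,e^{-sn}y^p\ . \label{Xi1}
\end{equation}
Expanding instead the logarithm of (\ref{Xi}) in $z$, and applying Poisson's
formula to the sum over $l$, we obtain the instanton expansion
\cite{GSV,PS} in the form
\begin{equation}
\log\Xi=\sum_{p\in\Z}y^p\sum_{\substack{n\ge1\\ n\equiv p\ ({\rm mod}\ 2)}}
(-1)^{n-1}\frac{2\kappa}{\sqrt\pi\,n^{3/2}}\,e^{-\kappa^2p^2/n-sn}\ .
\label{Xi2}
\end{equation}
For $|y|=1$ this holds at large $\re s$. The series converges absolutely for
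$\re s>0$, so it holds there too.

The term $p=0$ is $-\kappa\Li_{3/2}(e^{-2s})/\sqrt{2\pi}$. For $p\ne0$ we
apply Poisson's formula once more, this time to the rank $n$. The function
\[
\psi(x)=\frac{\kappa|p|}{\sqrt\pi}\,x^{-3/2}e^{-\kappa^2p^2/x-sx}\quad(x>0)\ ,
\qquad\psi(x)=0\quad(x\le0)
\]
is smooth and rapidly decreasing, with
$\int\psi(x)e^{-i\pi jx}dx=e^{-2\kappa|p|\sqrt{s+i\pi j}}$. Hence
\begin{equation}
\sum_{n\equiv p}\psi(n)=\frac12\sum_{j\in\Z}u_j^{|p|}\ ,\qquad
u_j=(-1)^je^{-2\kappa\sqrt{s+i\pi j}}\ ,
\end{equation}
where the square roots have positive real part. The coefficient of $y^p$ in
(\ref{Xi2}) is thus $(-1)^{p-1}|p|^{-1}\sum_ju_j^{|p|}$. The sum over $p$ is
now a sum of logarithms, and we arrive at
\begin{equation}
\Xi(s,y)=\exp\Bigl\{-\frac{\kappa}{\sqrt{2\pi}}\Li_{3/2}(e^{-2s})\Bigr\}
\prod_{j\in\Z}(1+yu_j)(1+u_j/y)\qquad(\re s>0)\ . \label{prod}
\end{equation}
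Both sides are analytic in $y\neq0$, so the restriction $|y|=1$ can be
dropped.

\subsection{analytic continuation}

The saddle point that we need moves to negative $s$ when $b$ is small, so we
have to continue (\ref{prod}). We extend the definition (\ref{gq}) to
complex $s$ by
\begin{equation}
g_q(s)=\int\frac{h_q(s+x)}{2\cosh^2x}\,dx\ ,\qquad
h_q(s)=\frac4{3\pi i}\Bigl\{\Bigl(s+\frac{i\pi q}2\Bigr)^{3/2}
-\Bigl(s-\frac{i\pi q}2\Bigr)^{3/2}\Bigr\}\ . \label{gh}
\end{equation}
These functions are analytic for $|\im s|<\pi q/2$ and continuous up to the
boundary. Since $q$ is odd, $\cosh^2x=-\sinh^2w$ for $w=x\pm i\pi q/2$. For
real $s>0$ we therefore have
\[
g_q(s)=\frac2{3\pi i}\oint\frac{(s+w)^{3/2}}{\sinh^2w}\,dw\ ,
\]
where the contour is the positively oriented boundary of the strip
$|\im w|<\pi q/2$. It encloses the double poles $w=i\pi j$ with $|j|\le r$,
and the cut $w\le-s$. The cut contributes
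$\frac4{3\pi}\int_0^\infty v^{3/2}\sinh^{-2}(s+v)\,dv$. Using
$\sinh^{-2}x=4\sum_{n\ge1}ne^{-2nx}$, we get
\begin{equation}
g_q(s)=2\sum_{|j|\le r}\sqrt{s+i\pi j}
+\frac1{\sqrt{2\pi}}\Li_{3/2}(e^{-2s})\ . \label{gLi}
\end{equation}
Consequently
\begin{gather}
\Xi=e^{-\kappa g_1(s)}\bigl\{y+y^{-1}+2\cosh(2\kappa\sqrt s)\bigr\}
\prod_{j\ne0}(1+yu_j)(1+u_j/y)\ , \label{prod2}\\
g_q(s)=g_1(s)+2\sum_{0<|j|\le r}\sqrt{s+i\pi j}\ . \label{gqg1}
\end{gather}
Neither formula has a branch point at $s=0$. Both hold in the whole strip
$|\im s|\le\pi/2$.

We need two properties of $g_q$. First, for real $s$,
\begin{equation}
h_q'(s)=\frac4\pi B\ ,\qquad B=\im\sqrt{s+\frac{i\pi q}{2}}\ ,\qquad
s=\frac{\pi^2q^2}{16B^2}-B^2\ . \label{B}
\end{equation}
As $s$ increases, $B$ decreases from $\infty$ to $0$ with $dB/ds<0$. Hence
$g_q''<0$, and $s-\alpha g_q(s)$ has a unique minimum, at a point $s_*$.

Second, for real $s$ the function $v\mapsto\im(s+iv)^{3/2}$ is strictly
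convex on $v\ge0$, since its second derivative is
$-\frac34\im(s+iv)^{-1/2}>0$. Now $\re h_q(s+i\sigma)$ is $4/(3\pi)$ times
the sum of its values at $v=\pi q/2\pm\sigma$. Therefore
\begin{equation}
\re g_q(s+i\sigma)>g_q(s)\qquad\mbox{for }0<|\sigma|\le\pi/2\ .
\label{vertical}
\end{equation}

\subsection{the large $N$ limit}

Let $\Xi_q(s)$ be the coefficient of $y^q$ in $\Xi$. Choosing
$\re\sqrt s\ge0$ in $u_0$, we rewrite (\ref{prod2}) and (\ref{gqg1}) as
\begin{equation}
y^{-q}\,\Xi=e^{-\kappa g_q(s)}
\prod_{|j|\le r}\Bigl(1+\frac1{yu_j}\Bigr)
\prod_{|j|>r}(1+yu_j)\prod_{j\in\Z}\Bigl(1+\frac{u_j}y\Bigr)\ .
\end{equation}
We average this over the circle $|y|=e^{2\kappa\xi}$ with
$\xi=\re\sqrt{\re s+i\pi q/2}>0$. The number $\re\sqrt{s+i\pi j}$ increases
strictly with $|\im s+\pi j|$. In the strip $|\im s|\le\pi/2$ it is thus at
most $\xi$ for $|j|\le r$ and at least $\xi$ for $|j|>r$. The inequalities
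are strict in the interior of the strip. Since $\re\sqrt{s+i\pi j}$ grows
like $|j|^{1/2}$, the three products are bounded uniformly in $\kappa\ge1$
on compact subsets of the closed strip. On compact subsets of the interior
they tend to one as $\kappa\to\infty$. The same two statements then hold for
$e^{\kappa g_q(s)}\,\Xi_q(s)$.

Only odd $n$ contribute to $\Xi_q$ in (\ref{Xi1}), and they do so with a
plus sign. Hence
\begin{equation}
\frac{2\kappa}{\sqrt{\pi N}}\,e^{-\kappa^2q^2/N-tE_N}Z_{N,(N+q)/2}(t)
=\frac1\pi\int_{-\pi/2}^{\pi/2}d\sigma\;
e^{N(s_*+i\sigma)}\,\Xi_q(s_*+i\sigma)\ .
\end{equation}
By (\ref{vertical}), the part of the integral outside any neighborhood of
$\sigma=0$ is exponentially smaller than $e^{N(s_*-\alpha g_q(s_*))}$. At
$\sigma=0$ the exponent has a non-degenerate stationary point. Laplace's
method gives
\begin{equation}
Z_{N,(N+q)/2}(t)=\frac{1+o(1)}{N\sqrt{2\alpha^3|g_q''(s_*)|}}\;e^{Nf_q(b)}\ ,
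\label{Zasym}
\end{equation}
uniformly for $b$ in compact sets, with $f_q$ defined in (\ref{fq}).

\subsection{ordering of the free energies}

The weight $1/(2\cosh^2x)$ has total mass one and mean zero. We can
therefore write
\begin{equation}
f_q(b)=\min_s\int\frac{\Phi_q(s+x)}{2\cosh^2x}\,dx\ ,\qquad
\Phi_q(s)=q^2\alpha^2+\frac1{48b}+s-\alpha h_q(s)\ . \label{fPhi}
\end{equation}
By (\ref{B}), $\Phi_q'=1-B/B_0$ with $B_0=1/(4\sqrt b)$. Thus $\Phi_q$ is
minimal at the point $s_q$ where $B=B_0$. There
$\sqrt{s_q+i\pi q/2}=q\alpha+iB_0$, which gives
\[
s_q=q^2\alpha^2-\frac1{16b}\ ,\qquad
\alpha h_q(s_q)=2q^2\alpha^2-\frac1{24b}\ ,\qquad\Phi_q(s_q)=0\ .
\]
All the functions $\Phi_q$ thus have the same minimum value, and it remains
to compare their shapes. At $s=s_q+x$, eq.~(\ref{B}) reads
\begin{equation}
x=\frac{\pi^2q^2}{16}\Bigl(\frac1{B^2}-\frac1{B_0^2}\Bigr)+(B_0^2-B^2)\ .
\end{equation}
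Both terms have the sign of $B_0-B$, and both grow in magnitude as $B$ moves
away from $B_0$. At fixed $x\ne0$, increasing $q$ therefore moves $B$
strictly towards $B_0$ and reduces $|\Phi_q'(s_q+x)|$. Integrating from
$x=0$, we see that $\Phi_q(s_q+x)$ is positive and strictly decreasing in
$q$ for every $x\neq0$. The shift by $s_q$ does not affect the minimum in
(\ref{fPhi}). We conclude that
\begin{equation}
f_1(b)>f_3(b)>f_5(b)>\cdots>0\qquad\mbox{for all }b>0\ . \label{order}
\end{equation}

\section{Probability distribution of the index}
\label{sec:prob}

The logarithms of the Wilson weight and of the heat kernel differ by
non-constant terms of order $N$, which is the order of the effect we are
computing. We shall show that their difference is constant up to $o(N)$,
with the same constant in every sector, outside a set of negligible weight.

\subsection{comparison with the Haar measure}

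The following bound reduces estimates for $\lambda$ to estimates for $dW$.
Let $F,F'\ge0$ be functions on SU($N$) such that $F(W)\le F'(WU)$ for all
$U\in{\rm SU}(N)$ with $\|U-1\|_2\le N^{-3}$. Then
\begin{equation}
\int F\,d\lambda\le e^{CN\log N}\int F'\,dW\ . \label{smooth}
\end{equation}
To see this, draw $W$ from $\lambda$, and independently draw $U$ with the
density $K_\tau$, where $\tau=N^{-9}$. Since
$\langle\|U-1\|_2^2\rangle\le\tau N^2$, the condition on $U$ holds with
probability at least $1/2$. Hence
$\int F\,d\lambda\le2\langle F'(WU)\rangle$. The density of $WU$ with
respect to the Haar measure is
$\sum_R\omega^{M|R|}e^{-\tau C_2(R)/2}\chi_R/d_R\le Z_{N,0}(\tau)$, and
(\ref{crude}) gives (\ref{smooth}).

The loss in (\ref{smooth}) is harmless for sets whose relative weight is
$e^{-c\eta}$, where
\[
\eta=N\log^2N\ .
\]

\subsection{typical configurations}

We use the following concentration inequality \cite{Led}. Suppose that a
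probability measure on $\hh$ has the density $e^{-{\cal V}}$, with
${\cal V}(X)-\|X\|_2^2/(2\tau)$ convex. Then a function $F$ with Lipschitz
constant $l$ satisfies
\begin{equation}
\bigl\langle e^{u(F-\langle F\rangle)}\bigr\rangle\le e^{\tau l^2u^2/2}\ ,
\qquad
{\rm Prob}\bigl(|F-\langle F\rangle|\ge\rho\bigr)\le2e^{-\rho^2/(2\tau l^2)}\ .
\label{conc}
\end{equation}
If the measure is invariant under conjugation, then $\langle X\rangle=0$.
Applying (\ref{conc}) to $F=\zeta^\dag X\zeta$, with $\zeta$ in a
$\frac14$-net of at most $9^{2N}$ unit vectors, gives
\begin{equation}
{\rm Prob}(\|X\|\ge\rho)\le2\cdot9^{2N}e^{-\rho^2/(8\tau)}\ . \label{norm}
\end{equation}
In particular these bounds hold for the Gaussian measure $\mu_\tau$, whose
density is proportional to $e^{-\tr X^2/2\tau}$.

Let $\rho_0=N^{-1/2}\log N$. On the convex set
$\cB=\{X\in\hh:\|X\|\le2\rho_0\}$ we define
\begin{equation}
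L(X)=\frac{\tr X^2}{2t}-S(e^{iX})+\log J(X)\ ,\qquad
\Lambda(X)=\beta\tr\sin X=\beta\tr(\sin X-X)\ .
\end{equation}
The even function $L$ measures the ratio of the two weights. Indeed
(\ref{HK}) gives
\begin{equation}
e^{-S(e^{iX})}=\cA\,e^{L(X)-tE_N}\,K_t(e^{iX})/p_t(X)\ . \label{ratio}
\end{equation}
The odd function $\Lambda$ couples to a constant field strength. With
$\delta=2\pi k/N$,
\[
S(\omega^ke^{iX})=S_k+S(e^{iX})\cos\delta+2N\Lambda(X)\sin\delta\ ,
\qquad S_k=4N^2\beta\sin^2\frac{\pi k}N\ .
\]
We have $S_k\ge16\beta k^2$ for $|k|<N/2$, and
$S_k=4\pi^2\beta k^2+O(1/N)$ for fixed $k$. Since
$(1-\cos\delta)S(e^{iX})\le S_k\|X\|^2/2$, it follows that on $\cB$,
uniformly in $k$,
\begin{equation}
S(\omega^ke^{iX})-S(e^{iX})
=S_k\bigl(1+O(\rho_0^2)\bigr)+O\bigl(|k\Lambda(X)|\bigr)\ . \label{shift}
\end{equation}

On $\cB$ the derivatives with respect to the eigenvalues are
$\partial_iL=O(N^2\rho_0^3+N\rho_0)$ and $\partial_i\Lambda=O(N\rho_0^2)$.
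The Lipschitz constants for $\|\cdot\|_2$ are therefore $O(N\log^3N)$ for
$L$ and $O(\sqrt N\log^2N)$ for $\Lambda$. We extend both functions to $\hh$
by composing them with the nearest-point projection onto $\cB$. This
preserves their parities and Lipschitz constants. Let $\bar L$ be the mean
of $L$ under $\mu_t$. For $j=1,2$ we define
\begin{gather}
G_j=\bigl\{X\in\hh:\ \|X\|\le j\rho_0\ ,\ \
|L-\bar L|\le j\sqrt N\log^4N\ ,\ \ |\Lambda|\le j\log^3N\bigr\}\ ,\\
\cG_j=\bigcup_{|k|<N/2}\omega^ke^{iG_j}\ .
\end{gather}
Note that $G_j=-G_j$. Equations (\ref{conc}) and (\ref{norm}) give
\begin{equation}
\mu_t(G_1^c)\le e^{-c\eta}\ . \label{gauss}
\end{equation}
By (\ref{norm}) and (\ref{gauss}), $G_1$ contains a point with
$\|X\|\le CN^{-1/2}$. At such a point $L=O(N)$, so $\bar L=O(N)$.

Finally, if $\|U-1\|_2\le N^{-3}$, then
\begin{equation}
WU\in\omega^ke^{iG_1}\quad\Longrightarrow\quad W\in\omega^ke^{iG_2}\ .
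\label{stable}
\end{equation}
Indeed the principal logarithms of $\omega^{-k}W$ and $\omega^{-k}WU$ differ
by at most $2N^{-3}$ in $\|\cdot\|_2$. Their traces lie in $2\pi i\Z$ and
hence agree, and $L$ and $\Lambda$ change by $o(1)$.

\subsection{the weight of the other configurations}

Let us begin with the heat kernel. On a compact $D$-dimensional manifold of
non-negative Ricci curvature, a positive solution of
$\partial_tK=\frac12\Delta K$ obeys the Li-Yau inequality \cite{LY}
\[
K_t(x)\le K_{t'}(x')\,(t'/t)^{D/2}
\exp\frac{{\rm dist}(x,x')^2}{2(t'-t)}\qquad(t'>t)\ .
\]
With $t'=t(1+N^{-2})$ this gives $K_t(W)\le CK_{t'}(WU)$ for
$\|U-1\|_2\le N^{-3}$. By (\ref{HK}), the weight of the complement of
$e^{iG_1}$ under $K_{t'}\,dW$ is at most $e^{t'E_N}\mu_{t'}(G_1^c)$. Since
$\int(d\mu_{t'}/d\mu_t)^2d\mu_t=(1-N^{-4})^{-(N^2-1)/2}\le4$, we have
$\mu_{t'}(G_1^c)\le2\mu_t(G_1^c)^{1/2}$. Combining (\ref{smooth}),
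(\ref{gauss}) and (\ref{stable}) with (\ref{frob}), we obtain, uniformly in
$k$,
\begin{equation}
\int_{\omega^ke^{iG_2}}K_t(\omega^{-k}W)\,d\lambda
=Z_{N,M+k}(t)+O(e^{-c\eta})\ . \label{HKgood}
\end{equation}

For the Wilson weight we first show that, for all $k$ and all $\rho\ge0$,
\begin{equation}
\int_{k(W)=k,\ \|X(W)\|\ge\rho}e^{-S}\,dW
\le\cA\,\exp\bigl(CN-cN^2\rho^2-cNk^2\bigr)\ . \label{tail}
\end{equation}
We have $S=N\beta\tr(2-2\cos\Theta)$. Let $v(\theta)$ be the even $C^1$
function which equals $2-2\cos\theta$ for $|\theta|\le\frac12$ and has
$v''=\frac14$ elsewhere. On $[\frac12,\pi]$ the difference
$2-2\cos\theta-v$ starts with zero value and slope, is first convex and then
concave, and ends at $4-v(\pi)>0.3$. Hence $v\le2-2\cos\theta$ on
$[-\pi,\pi]$. Together with $J\le1$, this bounds the left-hand side of
(\ref{tail}) by
\[
\frac1{{\rm vol\,SU}(N)}\int_{\|X\|\ge\rho}e^{-N\beta\tr v(X+\delta)}\,dX\ ,
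\qquad\delta=\frac{2\pi k}N\ .
\]
Let $I(\delta)$ be the integral over all of $\hh$. The function
$v(\theta)-\theta^2/8$ is convex, so its trace is a convex function of a
hermitian matrix. This has two consequences. First, (\ref{norm}) applies to
the normalized integrand with $\tau=8t$. Second,
$e^{N^2\beta\delta^2/8}I(\delta)$ is a marginal of a log-concave function,
and so is log-concave by Pr\'ekopa's theorem \cite{Pre}. It is even in
$\delta$, whence $I(\delta)\le e^{-\pi^2\beta k^2/2}I(0)$. By (\ref{norm}),
at least half of $I(0)$ comes from $\|X\|\le CN^{-1/2}$, where
$N\beta\tr v(X)\ge\tr X^2/2t-CN$. Thus
$I(0)\le e^{CN}(2\pi t)^{(N^2-1)/2}$, and (\ref{tail}) follows.

If $W\notin\cG_1$, then $X(W)\notin G_1$. By (\ref{tail}), the part of this
set with $\|X\|>\rho_0$ contributes at most $\cA e^{-c\eta}$ to
$\int e^{-S}dW$. On the remaining part $\Lambda=O(\sqrt N\log^3N)$, so the
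difference (\ref{shift}) is non-negative for every $k$. By (\ref{conc}) and
(\ref{gauss}), the contribution of this part is at most
\[
N\cA\int_{G_1^c}e^L\,d\mu_t
\le N\cA\Bigl(\int e^{2L}d\mu_t\Bigr)^{1/2}\mu_t(G_1^c)^{1/2}
\le\cA\,e^{-c\eta}\ .
\]

We now pass to $\lambda$ by (\ref{smooth}). This is allowed because
$|S(W)-S(WU)|\le2N^{3/2}\beta\|U-1\|_2=o(1)$. We obtain
\begin{equation}
\int_{\cG_2^c}e^{-S}d\lambda\le\cA\,e^{-c\eta}\ ,\qquad
\int_{\|\Theta\|>3/16}e^{-S}d\lambda\le\cA\,e^{-cN^2}\ . \label{bad}
\end{equation}
The first bound uses (\ref{stable}). For the second, $\|\Theta(W)\|>3/16$
implies $\|\Theta(WU)\|>1/6$. Then $WU$ has $\|X\|\ge1/12$ or
$|k|\ge N/(24\pi)$, and (\ref{tail}) applies.

\subsection{the weights of the topological sectors}

Let $P_k$ be the probability that $W\in\omega^ke^{iG_2}$. On $G_2$,
eq.~(\ref{shift}) becomes
\begin{equation}
S(\omega^ke^{iX})=S(e^{iX})+S_k\bigl(1+O(N^{-1}\log^3N)\bigr)\ .
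\label{shift2}
\end{equation}
Inserting (\ref{ratio}), (\ref{pt}) and (\ref{HKgood}), we find, uniformly
in $|k|<N/2$,
\begin{equation}
\cN P_k=\cA\,e^{\bar L-tE_N}\,
e^{-S_k(1+O(N^{-1}\log^3N))+O(\sqrt N\log^4N)}
\bigl\{Z_{N,M+k}(t)+O(e^{-c\eta})\bigr\}\ . \label{master}
\end{equation}
The prefactor $\cA e^{\bar L-tE_N}$ does not depend on $k$.

For $k=0$, eqs.~(\ref{master}) and (\ref{Zasym}) give $\cN\ge\cA e^{-CN}$.
Then (\ref{bad}) yields
\begin{equation}
P(W\notin\cG_2)\le e^{-c\eta}\ ,\qquad
P(\|\Theta\|>3/16)\le e^{-cN^2}\ . \label{Pbad}
\end{equation}
The second bound and (\ref{indexW}) prove (\ref{R1}).

Dividing (\ref{master}) by its value at $k=0$, and using (\ref{crude}) and
(\ref{Zasym}), we get
\begin{align}
P_k/P_0&\le\exp(CN-8\beta k^2)&&\mbox{for all }k\ ,\label{allk}\\
P_k/P_0&=\exp\bigl\{-4\pi^2\beta k^2-N(f_1-f_{|2k+1|})
+O(\sqrt N\log^4N)\bigr\}&&\mbox{for fixed }k\ .\label{fixedk}
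\end{align}
Choose a constant $k_0$ such that the sum of (\ref{allk}) over $|k|>k_0$ is
at most $e^{-5\pi^2\beta}$. For the finitely many remaining $k$ we use
(\ref{fixedk}) and the ordering (\ref{order}). This shows that
\begin{equation}
\sum_{k\ne0,-1}P_k\le e^{-4\pi^2\beta-cN}\ ,\qquad P_0=1-O(e^{-cN})\ .
\label{rest}
\end{equation}
For $|k|\le N/64$, eq.~(\ref{indexW}) gives $\nu=kN$ on $\omega^ke^{iG_2}$.
Larger $|k|$ are negligible by (\ref{allk}). Together with (\ref{Pbad}),
this implies $P(\nu=kN)=P_k+O(e^{-c\eta})$ for fixed $k$, and (\ref{R2})
follows.

For $k=-1$ a symmetry improves the error. The exchange
$V_1\leftrightarrow V_2$ preserves $\lambda$. Since $2M=N+1$, it acts as
$W\to\omega^{-1}W^\dag$, and so it maps $e^{iG_2}$ onto
$\omega^{-1}e^{iG_2}$. By (\ref{shift2}), it raises the action by
$4\pi^2\beta+O(\log^3N)$ at every point of $e^{iG_2}$. Therefore
\begin{equation}
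P_{-1}=P_0\exp\{-4\pi^2\beta+O(\log^3N)\}\ .
\end{equation}
With (\ref{Pbad}) and (\ref{rest}) this proves (\ref{R3}), and completes the
proof of the main result.

\subsection{twisted boundary conditions}

The U(1) model simulated in ref.~\cite{ANS3} has a background flux, which we
call $q_0$ and keep fixed. Its gauge action is the one above, with $N$ and
$\beta$ replaced by $n=N-2q_0$ and $\beta'$. The fermion is an $n\times N$
matrix, and the $\Gamma_\mu$ are unchanged. The right-hand side of
(\ref{TW}) acquires the factor $e^{i\pi(1/n-1/N)}=e^{2\pi iq_0/(nN)}$. For
$\|\Theta\|\le3/16$ and large $N$, eq.~(\ref{indexF}) then gives
\begin{equation}
\nu=q_0+N\,k(W)\ .
\end{equation}
Our estimates on the distribution of $W$ apply without change. Hence
(\ref{R1})--(\ref{R3}) hold for $\nu-q_0$, with $n$ and $\beta'$ in the
exponents. In particular
$P(\nu\ne q_0)=\exp\{-4\pi^2\beta'+O(\log^3n)\}$, which proves the dominance
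of a single sector observed in that work.

\section{Relationship to the commutative case}
\label{sec:comm}

In the commutative U(1) theory the index has the Gaussian distribution
$P(\nu)\propto e^{-4\pi^2\beta\nu^2/N^2}$ at large $N$ and $\beta$, as
reviewed in ref.~\cite{ANS1}. Its variance is of order $N$ when
$\beta\propto N$. The fluctuations of the gauge field are the same in all
sectors, so the classical action determines the distribution.

On the NC torus, (\ref{R1}) removes the integers that are not multiples of
$N$. Since $|\nu|\le N^2$, eq.~(\ref{R3}) gives
\begin{equation}
\langle\nu^2\rangle=e^{-4\pi^2\beta+O(\log^3N)}\ ,\qquad
\bigl|\langle e^{i\theta\nu}\rangle-1\bigr|\le e^{-4\pi^2\beta+O(\log^3N)}
\end{equation}
for all real $\theta$. The topological susceptibility and the
$\theta$-dependence of the partition function, both defined through the
index, are exponentially small in the area.

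Among the non-zero multiples of $N$, the commutative exponent of
$P(\nu)/P(0)$ survives only at $\nu=-N$. The reason is that the fluctuations
in the sector $\nu=kN$ feel the 't~Hooft flux $M+k$. Their free energy is
symmetric under $k\to-1-k$, whereas the classical action is symmetric under
$k\to-k$. An asymmetry of the distribution of $\nu$ was seen numerically in
ref.~\cite{ANS2}. In the continuum limit it is given by
\begin{equation}
\lim_{N\to\infty}\frac1N\log\frac{P(\nu=-N)}{P(\nu=N)}=f_1(b)-f_3(b)>0\ .
\label{asym}
\end{equation}

The parameter $b$ is proportional to $1/(g^2\vartheta)$, where $g$ is the
gauge coupling and $\vartheta$ is the non-commutativity. For large $b$ the
minimum in (\ref{fq}) lies near $s=q^2\alpha^2$. Expanding (\ref{gLi}) at
large $s$ gives
\[
g_q(s)=2q\sqrt s+\frac{\pi^2q(q^2-1)}{48\,s^{3/2}}+O(s^{-7/2})\ ,\qquad
f_q(b)=\frac1{48q^2b}+O(b^{-3})\ .
\]
The right-hand side of (\ref{asym}) is then $1/(54b)+O(b^{-3})$, so it
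vanishes linearly in $g^2\vartheta$.

\section{Summary and discussions}
\label{sec:sum}

We have proved that the overlap index on the discretized 2d NC torus
vanishes with probability tending to one in the continuum limit, for every
value of $\beta/N$. We have also found the exact exponential rate for each
sector $\nu=kN$. Quantum fluctuations contribute at the same order as the
classical action. By (\ref{order}) they never favor one of these sectors
over the trivial one, and for all $k\neq0,-1$ they suppress it further.

Some questions are left open. Equation (\ref{R1}) is only an upper bound. An
exact rate for an index of order one would require control of the spectrum
of $H$ outside the admissible region. Our estimates also use
$\beta\propto N$, and do not cover the planar limit at fixed $\beta$, where
the simulations of ref.~\cite{ANS2} show a suppression as well. Finally, we
have treated the pure gauge theory in two dimensions. The product formula
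(\ref{prod}) comes from its free fermion representation, so the
four-dimensional theory will need a different method.

\end{document}
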